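# Why is the partial map classifier a Sierpiński cone?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in univalent foundations, of the theorem of Pugh and Sterling that based Segal complete sets do not distinguish the Sierpiński cone from the partial map classifier. Once the image of the cone point is fixed, the theorem follows by applying one equation twice. No coherence between paths has to be checked, so the same proof gives the extension to untruncated types due to Bakke, Sterling, Williams, and Ye.

## I. Introduction

### A. Two ways to add a bottom element

A space $X$ can be given a new least point in two ways. The *Sierpiński cone* $X_\bot$ attaches a path from the new point to every point of $X$, and its universal property describes maps out of it. The *partial map classifier* $L(X)$ collects the partial elements of $X$ with open support, and its universal property describes maps into it. In classical domain theory the two agree, which is why a function on a lifted domain can be defined by monotone case analysis.

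### B. Synthetic domains and higher categories

Synthetic domain theory [6], [7] and synthetic higher category theory [5] treat spaces as types in a theory with an interval $\mathbb I$. There is still a comparison map $\sigma_X\colon X_\bot\to L(X)$, but it cannot be invertible for every $X$ unless the interval has only two points [1].

Pugh and Sterling [1] therefore studied the *Sierpiński complete* types, those that regard every $\sigma_X$ as invertible. They introduced a strengthening of the Segal condition, *based Segal completeness*, and proved that every set satisfying it is Sierpiński complete. Their theorem has since been applied to powerdomains by Niu and Sekiyama [8].

### C. Outline of this paper

**1) A proof without coherences.** Fix a point $c:C$, and let $C_c(i)$ be the type of elements of $C$ that are identified with $c$ if $i=0$. Maps out of a cone that send the cone point to $c$ are then plain dependent functions into the family $C_c$ (§III). The theorem becomes a statement about an arbitrary family of types, which two short calculations prove (§IV). These sections use only a consistent interval and elementary facts about equivalences. In §V we recover the reflective subuniverse of [1].

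**2) Comparison with Pugh and Sterling.** The proof in [1] presents maps out of $X_\bot$ as triples and characterises their identity types by a structure identity principle. It then treats a retraction and a section separately. The section requires a coherence between paths, which is the reason for the restriction to sets. Here the structure identity principle, the coherence and the restriction all disappear, and the section and retraction are two instances of one equation. We also prove the converse without the assumption, made in [1], that the interval is conservative.

**3) Comparison with Bakke, Sterling, Williams, and Ye.** The restriction to sets was first removed in [2]. Working over a bounded distributive lattice, those authors show that any type local for the "little" comparison maps $\sigma_{(j=1)}$ is Sierpiński complete, and they mechanise their main result in Agda. That statement is theirs, and it is reproved here as part of Corollary IV.5. Our account of [2] rests on its introduction and preliminary sections. We have not examined its proof, so we compare individual steps only with [1].

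**4) Borrowed ideas.** Extending a function to partial elements by evaluating a filler at the top of a slice is the construction of [1]. The fibrewise formula for $X_\bot$ is credited there to Reid Barton. The types $C_c(i)$ are a homotopical form of Riehl and Shulman's extension types [5], and Observation II.3 is the universal property of a closed modality [4]. What we add is to perform the extension in the family $C_c$ instead of in $C$.

## II. Cones and partial elements over an interval

> We argue informally in homotopy type theory [3]. We freely use function extensionality, the universal property of pushouts, contractibility of singletons, distributivity of $\prod$ over $\sum$, and the three-for-two property of equivalences. We also use that a family of maps consists of equivalences if and only if its total map is an equivalence [3, Theorem 4.7.7].

**Definition II.1.** An *interval* is a set $\mathbb I$ with the structure of a meet semilattice $(\sqcap,\sqsubseteq)$ having a least element $0$ and a greatest element $1$. As in the main theorem of [1], we assume that it is *consistent*, meaning $0\neq1$. We write
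$$[\![i]\!]:\equiv(i=1),\qquad \mathbb I/j:\equiv\textstyle\sum_{i:\mathbb I}(i\sqsubseteq j).$$

If $[\![j]\!]$ holds, then $i\sqsubseteq j$ for every $i$. If $i\sqsubseteq j$, then $[\![i]\!]$ implies $[\![j]\!]$.

### A. The two constructions

The *join* $P*X$ is the pushout of $P\leftarrow P\times X\to X$, and $\mathsf{inr}\colon X\to P*X$ is its right inclusion. It is contractible when $P$ is, and the join of two propositions is their disjunction.

**Definition II.2.** The *partial map classifier* and the *Sierpiński cone* of a type $X$ are
$$L(X):\equiv\textstyle\sum_{i:\mathbb I}X^{[\![i]\!]},\qquad X_\bot:\equiv\sum_{i:\mathbb I}\,(i=0)*X.$$

Since sums preserve pushouts, $X_\bot$ is also the cylinder $\mathbb I\times X$ with $\{0\}\times X$ collapsed to a point.

Call a family $Z\colon\mathbb I\to\mathsf{Type}$ *reduced* when $Z(0)$ is contractible. Both families in Definition II.2 are reduced, the first by consistency.

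**Observation II.3.** *If $Z$ is reduced, every map $g\colon X\to Z(i)$ extends uniquely along $\mathsf{inr}\colon X\to(i=0)*X$.*

*Proof.* An extension consists of a map $t\colon(i=0)\to Z(i)$ and identifications $t(q)=g(x)$ for $q:(i=0)$ and $x:X$. Given $q$, the type $Z(i)$ and its identity types are contractible. Hence so is the type of extensions. ∎

### B. Maps out of the cone

For reduced $Z$, a family of maps $\varphi_i\colon X\to Z(i)$ thus extends to maps $\bar\varphi_i\colon(i=0)*X\to Z(i)$. We write $\bar\varphi\colon X_\bot\to\sum_iZ(i)$ for their total map. Two instances concern us.

1. The maps $\mathsf{const}\colon X\to X^{[\![i]\!]}$ give the *comparison map* $\sigma_X\colon X_\bot\to L(X)$.
2. For fixed $j$, the implications $[\![j]\!]\to(i\sqsubseteq j)$ give the inclusion $\iota_j\colon[\![j]\!]_\bot\hookrightarrow\mathbb I/j$. Its domain is the subset $\{i:\mathbb I\mid i=0\lor j=1\}$.

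**Definition II.4** ([1])**.** A type $C$ is *local* for $f\colon A\to A'$ when the restriction map $C^f\colon C^{A'}\to C^A$ is an equivalence. It is *based Segal complete* when it is local for every $\iota_j$, and *Sierpiński complete* when it is local for every $\sigma_X$.

## III. Locality, one base point at a time

For a type $C$ and a point $c:C$, define
$$C_c(i):\equiv\textstyle\sum_{y:C}\big((i=0)\to y=c\big).$$
This family is reduced, because $C_c(0)$ is equivalent to the singleton $\sum_{y}(y=c)$.

**Lemma III.1.** *For any reduced family $Y$, the following map is an equivalence:*
$$U_Y\colon\textstyle\sum_{c:C}\prod_{i}\big(Y(i)\to C_c(i)\big)\longrightarrow C^{\sum_iY(i)},\qquad U_Y(c,f)(i,y):\equiv\mathsf{pr}_1(f_i(y)).$$

*Proof.* After distributing $\prod$ over $\sum$, the fibre of $U_Y$ over $F$ is
$$\textstyle\sum_{c:C}\prod_{i:\mathbb I}\prod_{y:Y(i)}\prod_{q:(i=0)}F(i,y)=c.$$
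The type of triples $(i,y,q)$ is equivalent to $Y(0)$, so it contracts to a point $(0,y_0,\mathsf{refl})$. The fibre is therefore equivalent to the singleton $\sum_c(F(0,y_0)=c)$. ∎

**Lemma III.2.** *Let $Z$ be reduced and let $\varphi_i\colon X\to Z(i)$. A type $C$ is local for $\bar\varphi$ if and only if, for every $c:C$, the following map is an equivalence:*
$$\varphi^*\colon\textstyle\prod_i\big(Z(i)\to C_c(i)\big)\longrightarrow\big(\prod_iC_c(i)\big)^X,\qquad \varphi^*(f)(x)_i:\equiv f_i(\varphi_i(x)).$$

*Proof.* Put $Y(i):\equiv(i=0)*X$. For $c:C$ and $f$ in the domain of $\varphi^*$, let $K_c(f)_i:\equiv f_i\circ\bar\varphi_i$. By definition,
$$U_Z(c,f)\circ\bar\varphi=U_Y(c,K_c(f)).$$
By Lemma III.1, $C^{\bar\varphi}$ is thus an equivalence exactly when the total map of the $K_c$ is, that is, when every $K_c$ is.

Since $C_c$ is reduced, Observation II.3 shows that restriction along $\mathsf{inr}$ is an equivalence from $\prod_i(Y(i)\to C_c(i))$ to $(\prod_iC_c(i))^X$. Its composite with $K_c$ is $\varphi^*$. ∎

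## IV. Main results on Sierpiński completeness

### A. Extending sections to partial elements

Let $B\colon\mathbb I\to\mathsf{Type}$ be any family. Write
$$\Gamma:\equiv\textstyle\prod_iB(i),\qquad\Gamma_j:\equiv\prod_i\big(i\sqsubseteq j\to B(i)\big)$$
for its sections over $\mathbb I$ and over $\mathbb I/j$. We suppress proofs of the proposition $i\sqsubseteq j$. Consider the maps
$$\begin{aligned}
\rho_j&\colon\Gamma_j\to\Gamma^{[\![j]\!]},&\rho_j(b)(p)_i&:\equiv b_i,\\
R_X&\colon\textstyle\prod_i\big(X^{[\![i]\!]}\to B(i)\big)\to\Gamma^X,\qquad&R_X(f)(x)_i&:\equiv f_i(\mathsf{const}\,x).
\end{aligned}$$
The first is well defined because $p:[\![j]\!]$ gives $i\sqsubseteq j$ for all $i$. When $B$ is $C_c$, these are the maps $\varphi^*$ of Lemma III.2 for $\iota_j$ and $\sigma_X$ respectively.

**Definition IV.1.** A *supremum operator* on $B$ is a family of maps $\bigvee_j\colon\Gamma^{[\![j]\!]}\to B(j)$ together with identifications
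$$\textstyle\bigvee_j\rho_j(b)=b_j\qquad\text{for all }j:\mathbb I\text{ and }b:\Gamma_j.\tag{$\star$}$$

**Lemma IV.2.** *If $B$ has a supremum operator, then every $R_X$ is an equivalence.*

*Proof.* For $g:\Gamma^X$ and $u:X^{[\![j]\!]}$, define $E(g)_j(u):\equiv\bigvee_j(g\circ u)$. We show that $E$ is inverse to $R_X$.

Given $g:\Gamma^X$, $x:X$ and $j:\mathbb I$, define $b:\Gamma_j$ by $b_i:\equiv g(x)_i$. Then $\rho_j(b)=g\circ\mathsf{const}\,x$, so $(\star)$ gives
$$R_X(E(g))(x)_j=\textstyle\bigvee_j(g\circ\mathsf{const}\,x)=b_j=g(x)_j.$$

Given $f$, $j:\mathbb I$ and $u:X^{[\![j]\!]}$, define $b:\Gamma_j$ by $b_i:\equiv f_i(u|_i)$, where $u|_i$ is the restriction of $u$ along $[\![i]\!]\to[\![j]\!]$. For any $p:[\![j]\!]$ we have $u|_i=\mathsf{const}\,(u(p))$, because $[\![j]\!]$ is a proposition. Hence $\rho_j(b)=R_X(f)\circ u$, so $(\star)$ gives
$$E(R_X(f))_j(u)=\textstyle\bigvee_j(R_X(f)\circ u)=b_j=f_j(u).$$

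A map with a two-sided inverse is an equivalence. ∎

### B. From based Segal to Sierpiński completeness, and back

**Theorem IV.3 (Main result).** *Every based Segal complete type, and in particular every based Segal complete set, is Sierpiński complete.*

*Proof.* Let $C$ be based Segal complete, fix $c:C$, and take $B:\equiv C_c$. By Lemma III.2 each $\rho_j$ is an equivalence, so $\bigvee_jh:\equiv\rho_j^{-1}(h)_j$ is a supremum operator. By Lemma IV.2 each $R_X$ is an equivalence. As $c$ was arbitrary, Lemma III.2 shows that $C$ is local for every $\sigma_X$. ∎

**Remark IV.4.** An identification in $C_c(j)$ consists of an identification in $C$ and, if $j=0$, a proof that it commutes with the given paths to $c$. This second component is the coherence that confined [1] to sets. We never construct it separately, because $(\star)$ is already an equation in $C_c(j)$.

**Corollary IV.5.** *For any type $C$, the following are logically equivalent:*

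1. *$C$ is based Segal complete.*
2. *Each family $C_c$ has a supremum operator.*
3. *$C$ is Sierpiński complete.*
4. *$C$ is local for $\sigma_{[\![j]\!]}$ for every $j:\mathbb I$.*

*Proof.* The proof of Theorem IV.3 gives (1)⇒(2)⇒(3), and (4) is a special case of (3).

Assume (4). The map $\sigma_{[\![j]\!]}$ is the composite of the following inclusions of subsets of $\mathbb I$:
$$[\![j]\!]_\bot\xrightarrow{\ \iota_j\ }\mathbb I/j\xrightarrow{\ \kappa\ }L[\![j]\!]=\{i\mid[\![i]\!]\to[\![j]\!]\}.$$
The map $i\mapsto i\sqcap j$ is a retraction of $\kappa$, so $C^\kappa$ has a section. It also has a retraction, since $C^{\iota_j}\circ C^\kappa$ is an equivalence. Thus $C^\kappa$ is an equivalence, and so is $C^{\iota_j}$ by three-for-two. ∎

## V. Phoa's principle and a reflective subuniverse

Pugh and Sterling use their theorem to obtain a subuniverse in which $L(X)$ is itself the Sierpiński cone. We now derive this consequence under their hypotheses, which are not needed above. In this section, $\mathbb I$ is a consistent bounded distributive lattice with the following properties.

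- *Phoa's principle:* every map $\mathbb I\to\mathbb I$ is monotone and is determined by its values at $0$ and $1$.
- *The disjunction property:* $[\![i\sqcup k]\!]$ implies $[\![i]\!]\lor[\![k]\!]$.
- There is a map $s\colon L(\mathbb I)\to\mathbb I$ with $s(i,\mathsf{const}\,k)=i\sqcap k$. An internal sum structure that factors binary meets, as assumed in [1], is such a map.

For any $\alpha\colon\mathbb I/j\to\mathbb I$ and $i\sqsubseteq j$, we have the interpolation formula
$$\alpha(i)=\alpha(0)\sqcup(i\sqcap\alpha(j)).\tag{$\dagger$}$$
Indeed, the maps $k\mapsto\alpha(k\sqcap j)$ and $k\mapsto\alpha(0)\sqcup(k\sqcap\alpha(j))$ agree at $0$. They agree at $1$ because the first is monotone, so they are equal.

### A. Closure under partial map classifiers

The formula in the next proof comes from [1].

**Lemma V.1.** *The interval is based Segal complete.*

*Proof.* We check condition (2) of Corollary IV.5. For $c:\mathbb I$, each $\mathbb I_c(j)$ is a subset of $\mathbb I$, and $\Gamma_j$ is the set of maps $b\colon\mathbb I/j\to\mathbb I$ with $b(0)=c$. Put
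$$\textstyle\bigvee_jh:\equiv c\sqcup s(j,\lambda p.\,h(p)_1).$$
If $j=0$, consistency makes the second argument of $s$ equal to $\mathsf{const}\,0$, so the value is $c$. Hence $\bigvee_jh$ lies in $\mathbb I_c(j)$.

If $h=\rho_j(b)$, that argument equals $\mathsf{const}\,(b(j))$, since $p$ asserts $j=1$. The value is then $b(0)\sqcup(j\sqcap b(j))$, which is $b(j)$ by $(\dagger)$. ∎

The next proof begins with a reduction that [1] attributes to Fiore.

**Lemma V.2.** *If $C$ is based Segal complete, then so is $L(C)$.*

*Proof.* Fix $j$, and write $A\subseteq D$ for $[\![j]\!]_\bot\subseteq\mathbb I/j$. A map $D\to L(C)$ consists of a map $\alpha\colon D\to\mathbb I$ and a map to $C$ from $W:\equiv\{i:D\mid[\![\alpha(i)]\!]\}$. Maps $A\to L(C)$ decompose in the same way. By Lemma V.1, restriction is an equivalence on the first component. It therefore suffices to show, for each $\alpha$, that $C$ is local for $A\cap W\hookrightarrow W$.

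Let $V:\equiv\{i:D\mid[\![\alpha(0)]\!]\}$. By $(\dagger)$ we have $V\subseteq W$. If $i\in W$, then $(\dagger)$ and the disjunction property give $i\in V$ or $i=1$. In the latter case $j=1$, and so $i\in A$. Thus $W$ is the union of $V$ and $A\cap W$, whose intersection is $A\cap V$.

A union of two subsets is their pushout over the intersection, since fibrewise it is a join of propositions. So $C^W\to C^{A\cap W}$ is a pullback of $C^V\to C^{A\cap V}$. The latter map is the equivalence $C^{\iota_j}$ raised to the power $[\![\alpha(0)]\!]$, and is therefore an equivalence. ∎

### B. Computing the cone in the subuniverse

**Corollary V.3.** *Let $\mathcal S$ consist of the based Segal complete sets, or of all based Segal complete types. Then $\mathcal S$ is a reflective subuniverse closed under $L$. For $X\in\mathcal S$, the point of $L(X)$ over $0$ and the paths $i\mapsto(i,\mathsf{const}\,x)$ exhibit $L(X)$ as the Sierpiński cone of $X$ in $\mathcal S$, that is, as the co-comma object of $\mathbf 1\leftarrow X\xrightarrow{\mathrm{id}}X$.*

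*Proof.* The types local for a small family of maps form a reflective subuniverse [4, §2]. We apply this to the maps $\iota_j$, adding $S^1\to\mathbf 1$ in the case of sets. Closure under $L$ follows from Lemma V.2 and the fact that $L$ preserves sets.

A lax cocone with vertex $C$ consists of a point $c:C$, a map $\gamma\colon\mathbb I\times X\to C$, and identifications $c=\gamma(0,x)$. Equivalently, it is a map $X_\bot\to C$. The cocone in the statement corresponds to $\sigma_X$, so it is universal among those with vertex in $\mathcal S$ by Theorem IV.3. ∎

## VI. Conclusions and future work

The passage from based Segal to Sierpiński completeness has two independent parts. Lemma III.2 removes the base point and uses nothing about the order on $\mathbb I$. Lemma IV.2 constructs the inverse and uses neither $0$ nor any pushout. Separating them is what removes the path algebra.

The argument has not been mechanised. A formalisation would allow a direct comparison with the Agda development of [2].

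## References

[1] L. Pugh and J. Sterling, "When is the partial map classifier a Sierpiński cone?", in *Proc. LICS 2025*, pp. 718–731. arXiv:2504.06789.

[2] F. Bakke, J. Sterling, M. D. Williams, and L. Ye, "The synthetic Sierpiński cone", 2026. arXiv:2605.00773.

[3] The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study, 2013.

[4] E. Rijke, M. Shulman, and B. Spitters, "Modalities in homotopy type theory", *Logical Methods in Computer Science*, vol. 16, no. 1, 2020.

[5] E. Riehl and M. Shulman, "A type theory for synthetic ∞-categories", *Higher Structures*, vol. 1, no. 1, 2017.

[6] G. Rosolini, *Continuity and effectiveness in topoi*. D.Phil. thesis, University of Oxford, 1986.

[7] J. M. E. Hyland, "First steps in synthetic domain theory", in *Category Theory*, Lecture Notes in Mathematics, vol. 1488, Springer, 1991.

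[8] Y. Niu and T. Sekiyama, "Powerdomains and nondeterminism in synthetic domain theory", 2026. arXiv:2606.22238.
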